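\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp metric cotype follows from one midpoint comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eskenazis, Mendel and Naor found metric spaces that embed coarsely into no Alexandrov space of nonpositive curvature, by showing that $q$-barycentric metric spaces have sharp metric cotype $q$. We give a half-page, self-contained proof of their cotype inequality, with a smaller constant. The nonlinear martingales of the original argument are replaced by a nondecreasing sequence of numbers, which measure the variance of the given function on subcubes. Convexity is used in a single step, which compares an arbitrary approximant with the midpoint of two of its translates.
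\end{abstract}

\maketitle

\section{Introduction}

An Alexandrov space of nonpositive curvature, or $\mathrm{CAT}(0)$ space, is a complete geodesic metric space $(X,d)$ in which each midpoint $w$ of each pair of points $a,b$ satisfies
\begin{equation}\label{eq:cat0}
\forall\, z\in X,\qquad d(w,z)^2+\frac{d(a,b)^2}{4}\le \frac{d(a,z)^2+d(b,z)^2}{2}.
\end{equation}
A mapping $\phi$ from a metric space $(Y,d_Y)$ to a metric space $(X,d)$ is a coarse embedding if there are nondecreasing functions $\omega,\Omega:[0,\infty)\to[0,\infty)$, with $\omega$ unbounded, for which
\begin{equation}\label{eq:coarse}
\forall\, u,v\in Y,\qquad \omega\big(d_Y(u,v)\big)\le d\big(\phi(u),\phi(v)\big)\le \Omega\big(d_Y(u,v)\big).
\end{equation}
Our purpose is to give a simple proof of the following theorem of Eskenazis, Mendel and Naor~\cite{EMN19}, and of the more general results from which they derived it.

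\begin{theorem}\label{thm:cat0}
Some metric space embeds coarsely into no Alexandrov space of nonpositive curvature. Indeed, $\ell_p$ has this property for every $p>2$.
\end{theorem}

Theorem~\ref{thm:cat0} settled a problem of Gromov~\cite{Gro93}. The case of Hilbertian targets had been resolved earlier in~\cite{DGLY02}, and also by Gromov~\cite{Gro03} using expanders. Arbitrary expanders do not suffice for $\mathrm{CAT}(0)$ targets~\cite{Kon12}, and the analogue of Theorem~\ref{thm:cat0} for nonnegative curvature is false~\cite{ANN18}.

\subsection{Barycentric metric spaces}
Fix $q\in[1,\infty)$ and $\beta>0$. In the terminology of~\cite{MN13}, a metric space $(X,d)$ is $q$-barycentric with constant $\beta$ if one can assign a point $\mathfrak B(\mu)\in X$ to each finitely supported probability measure $\mu$ on $X$, with $\mathfrak B(\delta_a)=a$ for point masses, so that
\begin{equation}\label{eq:bary}
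\forall\, z\in X,\qquad d\big(\mathfrak B(\mu),z\big)^q+\frac{1}{\beta^q}\int_X d\big(\mathfrak B(\mu),y\big)^q\,\mathrm d\mu(y)\le \int_X d(y,z)^q\,\mathrm d\mu(y).
\end{equation}
We will need less. Say that $X$ satisfies the \emph{$(q,\beta)$-midpoint condition} if for every $a,b\in X$ there is a point $w\in X$, not necessarily a metric midpoint, such that
\begin{equation}\label{eq:mid}
\forall\, z\in X,\qquad d(w,z)^q+\Big(\frac{d(a,b)}{2\beta}\Big)^q\le \frac{d(a,z)^q+d(b,z)^q}{2}.
\end{equation}
Inequality~\eqref{eq:cat0} is the case $q=2$, $\beta=1$. Also, \eqref{eq:bary} implies~\eqref{eq:mid}: take $\mu=\frac12(\delta_a+\delta_b)$ and $w=\mathfrak B(\mu)$, and note that $\frac12d(w,a)^q+\frac12d(w,b)^q\ge (d(a,b)/2)^q$ by convexity and the triangle inequality. So, the next theorem contains Theorem~\ref{thm:cat0}, as well as~\cite[Theorems~2 and~3]{EMN19}.

\begin{theorem}\label{thm:lp}
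If $1\le q<p\le\infty$ and $\beta>0$, then $\ell_p$ embeds coarsely into no metric space that satisfies the $(q,\beta)$-midpoint condition. In particular, $\ell_\infty$ embeds coarsely into no barycentric metric space.
\end{theorem}

\subsection{Sharp metric cotype}
Write $\Z_{2m}=\Z/2m\Z$, and let $e_1,\ldots,e_n$ be the coordinate vectors of $\Z_{2m}^n$. Expectations are taken over independent and uniformly distributed $x\in\Z_{2m}^n$ and $\e\in\{-1,1\}^n$.

\begin{theorem}\label{thm:main}
Fix $q\in[1,\infty)$ and $\beta>0$. Suppose that $(X,d)$ satisfies the $(q,\beta)$-midpoint condition, as it does if it is $q$-barycentric with constant $\beta$. For all $n\in\N$, $m\in2\N$ and $f:\Z_{2m}^n\to X$ we have
\begin{equation}\label{eq:main}
\bigg(\sum_{k=1}^n\E\, d\big(f(x+me_k),f(x)\big)^q\bigg)^{\frac1q}\le \Big(2n^{\frac1q}+\beta m\Big)\Big(\E\, d\big(f(x+\e),f(x)\big)^q\Big)^{\frac1q}.
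\end{equation}
\end{theorem}

This is~\cite[Theorem~5]{EMN19}, with $2n^{1/q}$ in place of $4n^{1/q}$. Once $m\ge n^{1/q}/\beta$, the factor in~\eqref{eq:main} is at most $3\beta m$. Thus $X$ has metric cotype $q$ with a scaling parameter $m$ of order $n^{1/q}$, which is the smallest possible order~\cite{MN08}; this property is called sharp metric cotype $q$.

\subsection{Non-embeddability}\label{sec:deduce}
The passage from sharp metric cotype to coarse non-embeddability is due to Mendel and Naor~\cite{MN08}. We include it so that our proofs depend on no outside result.

\begin{proof}[Proof of Theorem~\ref{thm:lp} assuming Theorem~\ref{thm:main}]
Define $\Psi:\Z_{2m}^n\to\R^{2n}\subseteq\ell_p$ by
$$
\Psi(x)\eqdef mn^{-\frac1p}\Big(\cos\frac{\pi x_j}{m},\ \sin\frac{\pi x_j}{m}\Big)_{j=1}^n.
$$
Adding $\e$ to $x$ changes each of the $2n$ coordinates of $\Psi(x)$ by at most $\pi n^{-1/p}$. Adding $me_k$ negates the $k$th pair of coordinates, one of which has absolute value at least $\frac12mn^{-1/p}$. Hence, if $\phi:\ell_p\to X$ satisfies~\eqref{eq:coarse}, then $f=\phi\circ\Psi$ satisfies, for all $x,\e,k$,
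\begin{equation}\label{eq:test}
d\big(f(x+\e),f(x)\big)\le\Omega(2\pi)\qquad\text{and}\qquad d\big(f(x+me_k),f(x)\big)\ge\omega\big(mn^{-\frac1p}\big).
\end{equation}
Take $n=\lceil m^q\rceil\le 2m^q$. Then~\eqref{eq:main} gives $\omega(\frac12m^{1-q/p})\le(2+\beta)\Omega(2\pi)$ for every even $m$. This is impossible, as $q<p$ and $\omega$ is unbounded.
\end{proof}

\section{Relation to previous approaches}\label{sec:previous}

This section records what is borrowed and what is changed. The proofs do not depend on it.

\subsection{Smoothing and approximation}
To bound a long increment of $f$, one passes to a nearby function $g$ with small increments and walks along a coordinate line. This scheme comes from~\cite{MN08,GMN11}, where $g$ is obtained by convolution. The recent sharp inequalities for $L_1$~\cite{CWX26} and for the trace class~\cite{JLW26} use explicit nonlinear smoothings tailored to those spaces. We keep the walk, which is~\eqref{eq:walk} below, but we do not construct a smoothing. Instead we show that \emph{every} nearly optimal approximant is smooth enough.

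\subsection{Nonlinear martingales}
The closest earlier work is~\cite{EMN19}. We take from it the idea of using a different approximant in each direction, and of exposing the signs $\e_1,\ldots,\e_n$ one at a time so that the errors telescope. In~\cite{EMN19} the approximants are the terms of a family of $X$-valued martingales, one for each point of $\Z_{2m}^n$, built by backward recursion. Three facts about them are then needed: the barycentric version~\cite[Lemma~2.1]{MN13} of Pisier's martingale inequality~\cite{Pis75}, a monotonicity lemma for moments, and an inductively proved identity that relates the martingales at neighboring points.

The proof below uses neither the recursion nor these three facts. The approximants for different directions are unrelated to each other, and only the optimal errors are compared, by the single estimate~\eqref{eq:gain}. The optimal approximants need not even form a martingale. For example, in a tripod with unit legs and leaves $a,b,c$, the barycenter of the four points $a,b,c,c$ is the branch point, while the midpoint of the midpoints of the pairs $(a,b)$ and $(c,c)$ is not. The simplification comes from this variational step rather than from the weaker hypothesis~\eqref{eq:mid}, since the martingales of~\cite{EMN19} also involve only two-point barycenters.

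\subsection{Variances}
Testing near-minimizers against their midpoint is the classical way to construct circumcenters and barycenters; see~\cite[Chapter~II.2]{BH99} and~\cite{Stu03}. Related in spirit is the recent work of Luo, Wang and Zhou~\cite[Section~3]{LWZ26}, which combines the variance inequality for barycenters over cosets with Enflo type and random matchings. They prove that $\mathrm{CAT}(0)$ spaces satisfy the quadratic metric Kwapie\'n--Sch\"utt inequality of~\cite{NS16}, which is another obstruction to coarse embeddings. That inequality fails in some barycentric spaces (see~\cite[Section~2]{EMN19}), so it does not yield Theorem~\ref{thm:lp} or Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $\|\xi\|=(\E|\xi|^q)^{1/q}$ for a real random variable $\xi$. Set $\sigma_0=0$ and $\sigma_k=\e_1e_1+\cdots+\e_ke_k$. For $k\in\{0,\ldots,n\}$ and $g:\Z_{2m}^n\to X$, define
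$$
\Phi_k(g)\eqdef\big\|d\big(f(x+\sigma_k),g(x)\big)\big\|\qquad\text{and}\qquad r_k\eqdef\inf_{g:\Z_{2m}^n\to X}\Phi_k(g).
$$
Thus $r_k$ measures how well $f$ can be approximated by a constant on each subcube spanned by the first $k$ directions. We will use repeatedly that, given $\e$, any translate of $x$ is uniformly distributed.

Fix $k\in\{1,\ldots,n\}$ and an arbitrary $g$, and put $s=\|d(g(x+e_k),g(x-e_k))\|$. For each $x$, let $h(x)$ be a point $w$ as in~\eqref{eq:mid} for the pair $g(x+e_k),g(x-e_k)$. Apply~\eqref{eq:mid} with $z=f(x+\sigma_{k-1})$ and take expectations. Since $r_{k-1}\le\Phi_{k-1}(h)$ and $\e_k$ is independent of $(x,\sigma_{k-1})$, we get
\begin{equation}\label{eq:gain}
r_{k-1}^q+\Big(\frac{s}{2\beta}\Big)^q\le \E\, d\big(f(x+\sigma_{k-1}),g(x-\e_ke_k)\big)^q=\Phi_k(g)^q,
\end{equation}
where the equality is the substitution $x\mapsto x+\e_ke_k$. In particular, $r_{k-1}\le r_k$.

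Next, join $f(x+\sigma_k)$ to $f(x+me_k+\sigma_k)$ through the points $g(x),g(x+2e_k),\ldots,g(x+me_k)$, which is possible because $m$ is even. The first and last steps each have norm $\Phi_k(g)$, and each of the other $m/2$ steps has norm $s$. So, by the triangle inequality in $X$ and in $L_q$,
\begin{equation}\label{eq:walk}
D_k\eqdef\big\|d\big(f(x+me_k),f(x)\big)\big\|=\big\|d\big(f(x+me_k+\sigma_k),f(x+\sigma_k)\big)\big\|\le 2\Phi_k(g)+\frac m2 s.
\end{equation}

Bound $s$ in~\eqref{eq:walk} by means of~\eqref{eq:gain}, and let $\Phi_k(g)$ tend to its infimum $r_k\le r_n$. This gives
$$
D_k\le 2r_n+\beta m\big(r_k^q-r_{k-1}^q\big)^{\frac1q}.
$$
The differences $r_k^q-r_{k-1}^q$ sum to at most $r_n^q$, so the triangle inequality in $\ell_q^n$ yields
$$
\bigg(\sum_{k=1}^nD_k^q\bigg)^{\frac1q}\le\Big(2n^{\frac1q}+\beta m\Big)r_n\le\Big(2n^{\frac1q}+\beta m\Big)\Phi_n(f).
$$
As $\sigma_n=\e$, this is~\eqref{eq:main}.\qed

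\begin{remark}
The original definition of metric cotype~\cite{MN08} takes $\e$ uniform on $\{-1,0,1\}^n$. The proof handles this version directly, for every $m\in\N$. Now $\Phi_k(g)^q$ is the mean of the three numbers $\Phi_{k-1}(g(\cdot+je_k))^q$, $j\in\{-1,0,1\}$. Bounding the first from below by $r_{k-1}^q$ and applying~\eqref{eq:mid} to the other two gives $r_{k-1}^q+\frac23(t/2\beta)^q\le\Phi_k(g)^q$, where $t=\|d(g(x+e_k),g(x))\|$. A walk with $m$ unit steps gives $D_k\le2\Phi_k(g)+mt$. Hence~\eqref{eq:main} holds in this setting with the factor $2n^{1/q}+3\beta m$.
\end{remark}

\section{Remarks on the midpoint condition}

The proofs of Theorems~\ref{thm:cat0}, \ref{thm:lp} and~\ref{thm:main} are now complete. We end by noting that the method survives when no averaged inequality such as~\eqref{eq:mid} is available, because variances can be replaced by circumradii.

Let $B(a,r)$ denote a closed ball. Say that $(X,d)$ has \emph{thin lenses} if for all $R,\eta>0$ there is $\delta\in(0,1)$ such that, whenever $d(a,b)\ge\eta$ and $r\le R$, the set $B(a,r)\cap B(b,r)$ is empty or lies in a ball of radius $r-\delta$. This form of uniform convexity follows from~\eqref{eq:mid}, but it places no restriction on the modulus. For uniformly convex Banach spaces, the following statement is known from~\cite{MN08}.

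\begin{proposition}
The space $\ell_\infty$ embeds coarsely into no metric space with thin lenses.
\end{proposition}

\begin{proof}
Suppose that $\phi:\ell_\infty\to X$ satisfies~\eqref{eq:coarse}, and put $R=\Omega(2\pi)$. Fix an even $m$, let $\delta$ correspond to the parameters $R+1$ and $\eta=1/m$, and fix an integer $n>8mR/\delta$. Let $f$ be as in~\eqref{eq:test}, with $p=\infty$. Write $A_k(x)=\{f(x+\sigma_k):\e\in\{-1,1\}^n\}$, and let $\rho_k(x)$ be the infimum of the radii of the balls that contain $A_k(x)$.

Since $A_{k-1}(x)\subseteq A_k(x\pm e_k)$ and $A_n(x)\subseteq B(f(x),R)$, all of these radii are at most $R$, and
$$
u_k(x)\eqdef\big(\rho_k(x+e_k)-\rho_{k-1}(x)\big)+\big(\rho_k(x-e_k)-\rho_{k-1}(x)\big)
$$
is a sum of two nonnegative terms. By telescoping, $\sum_{k=1}^n\E u_k\le2R$. So there are an index $k$ and a line $L=y+\Z_{2m}e_k$ on which $u_k$ has mean at most $2R/n$. It follows that $u_k\le4mR/n<\delta/2$ throughout $L$.

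Choose points $c(x)$ with $A_k(x)\subseteq B(c(x),\rho_k(x)+\delta/4)$. For $x\in L$, the set $A_{k-1}(x)$ lies in both of the balls $B(c(x\pm e_k),r)$, where $r=\rho_{k-1}(x)+3\delta/4\le R+1$, yet it lies in no ball of radius $r-\delta$. Therefore $d(c(x+e_k),c(x-e_k))<1/m$. Walking along $L$ gives $d(c(y+me_k),c(y))\le\frac12$, and hence
$$
\omega(m)\le d\big(f(y+me_k+\sigma_k),f(y+\sigma_k)\big)\le2(R+1)+\tfrac12.
$$
As $R$ does not depend on $m$, this contradicts the unboundedness of $\omega$.
\end{proof}

\end{document}
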